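\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{O_{\prec}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}
\title{Real zeros of random polynomials and lattice corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We expand the mean number of real zeros of a polynomial with $n$ i.i.d.\
centered coefficients up to an error $O(n^{-5/4+\eps})$, with no smoothness
assumption on their law. For lattice coefficients, the first term after
$\frac2\pi\log n+C$ is of order $n^{-3/4}$. We compute this term, which for
$\pm1$ coefficients changes sign with the parity of $n$.
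\end{abstract}

\section{Introduction}

Let $\xi_0,\xi_1,\dots$ be independent copies of a real random variable $\xi$
with mean zero and variance one. The Kac polynomial with $n$ coefficients is
\[P_n(x)=\xi_0+\xi_1x+\cdots+\xi_{n-1}x^{n-1}.\]
Denote by $N_n(A)$ the number of its zeros in $A\setminus\{0\}$, counted with
multiplicity (and taken to be $0$ if $P_n\equiv0$), and let $N_n=N_n(\R)$.
After the work of Littlewood and Offord \cite{LO}, the equivalence
$\E N_n\sim\frac2\pi\log n$ was proved by Kac \cite{Kac} for normal
coefficients, by Erd\H os and Offord \cite{EO} for random signs, and by
Ibragimov and Maslova \cite{IM} in general. Nguyen, Nguyen and Vu \cite{NNV}
showed that the difference is bounded if $\xi$ has a moment of order greater
than $2$. Do, Nguyen and Vu \cite{DNV} then obtained
\begin{equation}\label{eq:known}
\E N_n=\frac2\pi\log n+C_\xi+o(1)
\end{equation}
for two classes of laws, one of which contains random signs. Recently Lam and
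Nguyen \cite{LN} extended \eqref{eq:known} to all laws satisfying the moment
condition of \cite{NNV}.

In the normal case the term $o(1)$ is completely understood. Wilkins \cite{Wi}
expanded it in powers of $1/n$, beginning with a term in $n^{-2}$ (see also
\cite{EK}). For other laws, the published results known to us stop at
\eqref{eq:known}. In particular they give neither the order of this remainder
for random signs, nor an answer to the question whether an expansion like that
of Wilkins exists. We settle both points below.

A natural tool is an Edgeworth expansion inserted in a smoothed Kac--Rice
formula. It was used for trigonometric polynomials by Bally, Caramellino and
Poly \cite{BCP} and by Do, Nguyen and Nguyen \cite{DNN}, and for Weyl
polynomials by Aguirre, Nguyen and Wang \cite{ANW}. The difficulty for Kac
polynomials is that the zeros accumulate at $\pm1$, where the Edgeworth
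expansion can fail. Indeed $P_n(1)$ is a simple random walk when $\xi=\pm1$,
and for even $n$ it vanishes with probability of order $n^{-1/2}$. Thus the
frequencies which are usually discarded contribute, in absolute value, much
more than the term we are looking for. We keep these frequencies, and choose a
normalization of $P_n$ for which their largest contribution cancels by a
translation of the variable.

We now fix some notation. Let $\varphi$ be the characteristic function of $\xi$
and $\kappa_k$ its cumulants. Choose $\theta_0\in(0,1]$ such that
$1-|\varphi(\theta)|^2\ge\theta^2/4$ for $|\theta|\le\theta_0$. For
$\sigma=\pm1$, set
\begin{equation}\label{eq:Lambda}
\Lambda_n^\sigma=n^{-1/4}\int_{|\theta|>\theta_0}
\E\big[e^{i\theta P_n(\sigma)}\big]\frac{d\theta}{|\theta|^{3/2}},
\qquad\Lambda_n=\Lambda_n^++\Lambda_n^-.
\end{equation}
Another choice of $\theta_0$ changes $\Lambda_n$ by an exponentially small
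amount. Finally, let
\[c_*=(2/5)^{1/4}\,\Gamma(3/4)\,\pi^{-3/2},\qquad
Z(x)=\sum_{k\ge1}\frac{\cos2\pi kx}{k^{3/2}}.\]

\begin{Thm}\label{thm:main}
Assume that $\xi$ has mean zero, variance one and moments of all orders. Then,
for every $\eps>0$,
\[\E N_n=\frac2\pi\log n+C_\xi+c_*\Lambda_n+\frac{A_\xi}{n}
+O(n^{-5/4+\eps}).\]
Here $A_\xi=4I_4\kappa_4+2I_3\kappa_3^2$, where $I_3$ and $I_4$ are the
absolute constants defined in \eqref{eq:Ik}.
\end{Thm}

\begin{Cor}\label{cor:lattice}
Under the same assumptions, the remainder in \eqref{eq:known} is
$O(n^{-3/4})$. It is $o(n^{-3/4})$ if and only if $\xi$ is not a lattice
variable. If $\xi$ takes its values in $a_0+h\mathbb Z$, with $h$ maximal, then
\begin{equation}\label{eq:lattice}
\Lambda_n=\frac{h^{3/2}}{\pi}\Big[Z\Big(\frac{na_0}{h}\Big)
+Z\Big(\frac{\eta_na_0}{h}\Big)\Big]n^{-3/4}+O(n^{-5/4}),
\end{equation}
where $\eta_n=1$ for odd $n$ and $\eta_n=0$ for even $n$.
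\end{Cor}

\begin{Cor}[Random signs]\label{cor:signs}
If $\PP(\xi=1)=\PP(\xi=-1)=1/2$, then
\[\E N_n=\frac2\pi\log n+C_\xi+\frac{c_n}{n^{3/4}}-\frac{8I_4}{n}
+O(n^{-5/4+\eps}),\]
where $c_n=c_{\rm even}$ or $c_{\rm odd}$ according to the parity of $n$, and
\begin{align*}
c_{\rm even}&=(2/5)^{1/4}(2/\pi)^{5/2}\,\Gamma(3/4)\,\zeta(3/2)=0.8232\ldots,\\
c_{\rm odd}&=-(1-2^{-1/2})\,c_{\rm even}=-0.2411\ldots
\end{align*}
\end{Cor}

So for random signs there is no expansion in powers of $1/n$, and $\E N_n$ is
not eventually monotone: $\E N_n>\E N_{n+1}$ for all large even $n$. We do not
determine $C_\xi$, and we do not claim that the exponent $5/4$ is optimal.

The term $\Lambda_n$ plays the role of Esseen's lattice term in the central
limit theorem \cite{Es}. Its order has the following heuristic explanation,
which is not used in the proof. Given $P_n(1)=y\sqrt n$, the rescaled
polynomial is close near $1$ to a parabola $y+zt+wt^2/2$. This parabola loses
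its two zeros when $z^2<2yw$, an event of probability of order $|y|^{1/2}$.
The conditional mean of $N_n$ therefore has a square root cusp at $y=0$, and a
Riemann sum of mesh $n^{-1/2}$ across such a cusp has an error of order
$n^{-3/4}$.

Away from $\pm1$ we compare polynomials of different degrees, as in
\cite{NNV,DNV}, and we use the lacunary small ball estimate of those papers. To
treat arbitrary laws we need a quantitative form, on the real axis, of the
theorem of Michelen and Yakir \cite[Theorem 1.3]{MY} on double zeros of random
power series. Our proof of it follows their idea of testing the tail of the
series near the critical points of an initial block.

Section~2 reduces Theorem~\ref{thm:main} to a Fourier integral. Section~3
describes the frequencies which contribute to this integral. In Section~4 we
estimate the errors, compute the contributions of low and high frequencies,
and prove the corollaries. Two technical proofs are given in the appendices.

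\section{Smoothed Kac formula and formal expansion}

From now on $\eps>0$ is fixed and small, $n$ is large, and
\[R=n^\eps,\qquad M=n^{3/2-5\eps}.\]
The positive constants $c$ and $C$ may depend on $\eps$ and on the law of
$\xi$. We write $X\prec X'$, or $X=\Op(X')$, if $|X|\le Cn^{k\eps}X'$ with an
absolute constant $k$. Only finitely many such $k$ occur, and we take $\eps$ so
small that $k\eps<1/100$ for all of them. A quantity is \emph{negligible} if it
is $O(n^{-p})$ for every $p$. An event is negligible if its probability is.

The theorem follows from two propositions. The first is proved in
Appendix~\ref{app:bulk}, and the second in Section~4.

\begin{Pro}\label{pro:bulk}
Let $\delta=n^{-1+\eps}$ and $n\le m\le2n$. Outside a negligible event, $P_n$
and $P_m$ have the same number of zeros in $\{x\in\R:0<|x|<e^{-\delta}\}$.
\end{Pro}

\begin{Pro}\label{pro:window}
Let $\sigma=\pm1$, $R/2\le T\le2R$ and
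$\mathcal W=\{\sigma e^{t/n}:|t|\le T\}$. Then
\[\E N_n(\mathcal W)=\frac1\pi\log T+C_0+\frac{A_\sigma+B_\sigma T}{n}
+c_*\Lambda_n^\sigma+\Op(n^{-5/4}).\]
The constants $C_0,A_\sigma,B_\sigma$ do not depend on $n$ or $T$, and
$A_++A_-=A_\xi$.
\end{Pro}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u_n=\E N_n-\frac2\pi\log n-c_*\Lambda_n-A_\xi/n$. Take $n\le m\le2n$ and
$\delta=n^{-1+\eps}$. The polynomials $P_m(x)$ and $x^{m-1}P_m(1/x)$ have the
same law. Hence, by Proposition~\ref{pro:bulk}, the mean numbers of zeros of
$P_m$ and $P_n$ in $\{|\log|x||>\delta\}$ differ by a negligible amount. For
the other zeros we apply Proposition~\ref{pro:window} to $P_m$ with
$T=m\delta$, and to $P_n$ with $T=n\delta$. The terms
$\frac1\pi\log\delta+C_0+B_\sigma\delta$ are the same in both cases, so that
$u_m-u_n\prec n^{-5/4}$. Summing over dyadic blocks extends this bound to all
$m\ge n$. Thus $u_n$ has a limit $C_\xi$, and $u_n-C_\xi\prec n^{-5/4}$. Since
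$\eps$ is arbitrarily small, the theorem follows.
\end{proof}

We fix $\sigma$ and $T$ as in Proposition~\ref{pro:window}. For $0\le j<n$,
define
\[s_j=\frac1n\Big(j-\frac{n-1}2\Big),\qquad m(t)=\frac1n\sum_je^{ts_j},\qquad
a_j(t)=\frac{e^{ts_j}}{\sqrt n\,m(t)}.\]
The process $Y(t)=\sum_j\sigma^j\xi_ja_j(t)$ is a positive multiple of
$P_n(\sigma e^{t/n})$. Let $e=n^{-1/2}(1,\dots,1)\in\R^n$. The point of this
normalization is that
\[a(t)=e+b(t),\qquad b(t)\perp e,\qquad b(0)=0.\]
The characteristic function of $(Y(t),Y'(t))$ is
\begin{equation}\label{eq:f}
f_t(u,v)=\prod_j\varphi(\sigma^j\theta_j),\qquad
\theta=ua(t)+va'(t)=ue+\big(ub(t)+vb'(t)\big).
\end{equation}

Choose an even Schwartz function $K\ge0$ of integral one, whose Fourier
transform $\widehat K$ is nonnegative and supported in $[-1,1]$. Let
$K_M(y)=MK(My)$ and
\begin{equation}\label{eq:chi}
\chi(z)=\frac1\pi\int_{1/M\le|v|\le M}\frac{1-e^{ivz}}{v^2}\,dv,
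\quad\text{so that}\quad 0\le|z|-\chi(z)\le\frac{4+z^2}{\pi M}.
\end{equation}
Formally, $N_n(\mathcal W)$ is the integral of $\delta_0(Y)|Y'|$. We replace its
mean by
\begin{equation}\label{eq:I}
\mathcal I=\E\int_{-T}^TK_M(Y(t))\chi(Y'(t))\,dt
=\frac1{2\pi^2}\int_{-M}^M\widehat K(u/M)J(u)\,du,
\end{equation}
where, by Fourier inversion,
\[J(u)=\int_{-T}^T\int_{1/M\le|v|\le M}\frac{f_t(u,0)-f_t(u,v)}{v^2}\,dv\,dt.\]
Write $\mathcal I=\mathcal I_{\rm low}+\mathcal I_{\rm high}$, the two terms
corresponding to $|u|\le\theta_0\sqrt n$ and to $|u|>\theta_0\sqrt n$.
Proposition~\ref{pro:window} is the sum of Propositions~\ref{pro:smooth},
\ref{pro:low} and~\ref{pro:high} below.

\section{Admissible frequencies}

We first list some properties of the curve $a$, proved in
Appendix~\ref{app:curve}. Let $\alpha_k=b^{(k)}(0)$, and let $|\cdot|$ be the
Euclidean norm.

\begin{Lem}\label{lem:curve}
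There is $t_0\in(0,1)$ such that the following hold for $|t|\le T$.
\begin{enumerate}[1)]
\item $a_j\le CTn^{-1/2}$, $|a|^2\le CT$, $|a_j^{(k)}|\le C_ka_j$, and
$|a_{j+1}-a_j|+|a'_{j+1}-a'_j|\le CT^2n^{-3/2}$.
\item The function $|b(t)|$ is even, $\alpha_2$ is orthogonal to $\alpha_1$ and
$\alpha_3$, $|\alpha_1|^2=\frac1{12}+O(n^{-2})$ and
$|\alpha_2|^2=\frac1{180}+O(n^{-2})$.
\item For all real $u$ and $v$,
\[|ub(t)+vb'(t)|\ge\begin{cases}c\,(|ut+v|+|u|t^2),&|t|\le t_0,\\
c\,T^{-3/2}(|u|+|v|),&|t|>t_0.\end{cases}\]
Consequently $|ua(t)+va'(t)|\ge cT^{-3/2}(|u|+|v|)$.
\end{enumerate}
\end{Lem}

Let $\psi=(1-|\varphi|^2)^{1/2}$. If $\xi'$ is an independent copy of $\xi$,
then $\sqrt2\,\psi(x)$ is the $L^2$ norm of $1-e^{ix(\xi-\xi')}$. Hence $\psi$
is even and subadditive, and $\psi(x)\le|x|$. Moreover
$|\varphi|\le e^{-\psi^2/2}$, and $\psi(x)\ge|x|/2$ for $|x|\le\theta_0$.

\begin{Def}
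A triple $(t,u,v)$ with $|t|\le T$ and $|u|,|v|\le M$ is \emph{admissible} if
$|f_t(u,v)|\ge e^{-R}$. We denote by $\mathcal U$ the set of $u$ such that
$\theta_0\sqrt n<|u|\le M$ and $\psi(u/\sqrt n)\le R/\sqrt n$.
\end{Def}

The triples which are not admissible make a negligible contribution to
\eqref{eq:I} and to all similar integrals below.

\begin{Pro}\label{pro:adm}
There is a constant $C_1\ge1$ such that every admissible triple satisfies
either $|u|+|v|\le R^3$, or
\begin{equation}\label{eq:adm}
u\in\mathcal U,\qquad|t|\le t_0,\qquad|ut+v|+|u|t^2\le C_1R.
\end{equation}
\end{Pro}

\begin{proof}
With the notation of \eqref{eq:f}, we have $\sum_j\psi(\theta_j)^2\le2R$. Pick
$i$ with $\psi(\theta_i)^2\le2R/n$. By subadditivity,
\begin{equation}\label{eq:sub}
|\theta_j-\theta_i|\le2\psi(\theta_j)+2\psi(\theta_i)
\quad\text{whenever }|\theta_j-\theta_i|\le\theta_0.
\end{equation}
Thus only $O(R)$ indices satisfy
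$\theta_0/2\le|\theta_j-\theta_i|\le\theta_0$. On the other hand,
$|\theta_{j+1}-\theta_j|\le CMT^2n^{-3/2}\le CR^{-3}$, so that crossing this
range takes at least $cR^3$ indices. It follows that
$|\theta_j-\theta_i|\le\theta_0$ for all $j$, and \eqref{eq:sub} gives
$\sum_j(\theta_j-\theta_i)^2\le32R$.

The vector $w=ub(t)+vb'(t)$ is the projection of $\theta$ on $e^\perp$, hence
$|w|^2\le32R$. From $\psi(u/\sqrt n)\le\psi(\theta_j)+|w_j|$ we get
$n\psi(u/\sqrt n)^2\le68R$. In particular $|w|\le R$ and
$\psi(u/\sqrt n)\le R/\sqrt n$.

If $|u|\le\theta_0\sqrt n$, this forces $|u|\le2R$. Then $|\theta|\le3R$, and
$|u|+|v|\le R^3$ by Lemma~\ref{lem:curve}~3). Otherwise $u\in\mathcal U$. The
same lemma then excludes $|t|>t_0$ and gives \eqref{eq:adm}.
\end{proof}

\begin{Cor}\label{cor:int}
The following estimates hold.
\begin{enumerate}[1)]
\item $\int_I|\varphi|^n\le Cn^{-1/2}$ for every interval $I$ of length
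$\theta_0$.
\item The integrals over $\mathcal U$ of $|u|^{-1/2}$, $|u|^{-1}$ and
$|u|^{-3/2}$ are respectively $\Op(n^{1/4})$, $\Op(n^{-1/2})$ and
$\Op(n^{-3/4})$.
\item With $|t|\le T$ and $|u|,|v|\le M$ as ranges of integration,
\[\iiint|f_t(u,v)|\prec n^{1/4},\qquad\iint|f_t(u,0)|\prec1,\qquad
\int|f_{\pm T}(u,0)|\,du\prec1.\]
\end{enumerate}
\end{Cor}

\begin{proof}
1) If $x_0$ minimizes $\psi$ on the closure of $I$, then
$2\psi(x)\ge\psi(x-x_0)\ge|x-x_0|/2$ on $I$.

2) Two points of $\mathcal U$ at distance at most $\theta_0\sqrt n$ are at
distance at most $4R$, again by subadditivity. So the integral of $|u|^{-p}$
is at most $CR\sum_{1\le k\le CM/\sqrt n}(k\sqrt n)^{-p}$.

3) For a given $u\in\mathcal U$, the pairs $(t,v)$ satisfying \eqref{eq:adm}
form a set of area $\Op(|u|^{-1/2})$. When $v=0$, the values of $t$ form a set
of length $\Op(|u|^{-1})$, which does not contain $\pm T$. We conclude by 2)
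and the bound $|f_t|\le1$.
\end{proof}

\section{Error estimations}

\subsection{Concentration inequalities}

Since $K\ge c$ on $[-1,1]$, Fourier inversion gives Esseen's concentration
inequality: a random vector $X\in\R^k$ with characteristic function $f$
satisfies
\begin{equation}\label{eq:esseen}
\PP(|X_i|\le r_i\text{ for all }i)\le C_k\,r_1\cdots r_k
\int_{|u_i|\le1/r_i}|f(u)|\,du.
\end{equation}
By the Marcinkiewicz--Zygmund inequality and Lemma~\ref{lem:curve}~1), the
$L^p$ norm of $Y^{(k)}(t)$ is at most $C_{p,k}\sqrt T$. Sobolev's inequality on
unit intervals then shows that, outside a negligible event,
\begin{equation}\label{eq:sup}
\sup_{|t|\le T}\big(|Y'(t)|+|Y''(t)|\big)\le R.
\end{equation}

\begin{Lem}\label{lem:count}
Let $|y|\le1$. With probability $1-O(n^{-3})$, uniformly in $y$, the function
$Y-y$ has at most $R^2$ zeros in $[-T,T]$, counted with multiplicity.
\end{Lem}

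\begin{proof}
Fix $|t_1|\le T$ and let $d_j=\exp(t_1s_j-|t_1|/2)\le1$. The zeros of
$Y(t_1+\cdot)-y$ on the real line are those of the entire function
\[H(z)=\sum_j(\sigma^j\xi_j-yn^{-1/2})\,d_je^{zs_j}.\]
The characteristic function of $(H^{(i)}(0))_{0\le i<8}$ has modulus
$\prod_j|\varphi(d_jp(s_j))|$, where $p(s)=\sum_iu_is^i$. If all
$|u_i|\le\theta_0/8$, this is at most $\exp(-\frac18\sum_jd_j^2p(s_j)^2)$. We
have $d_j\ge e^{-1}$ for the points $s_j$ in an interval of length $1/T$ at one
end of $[-\frac12,\frac12]$. Rescaling this interval, and using the equivalence
of norms on polynomials of degree less than $8$, we obtain
$\sum_jd_j^2p(s_j)^2\ge cnT^{-16}|u|^2$. By \eqref{eq:esseen},
\[\PP\Big(\max_{i<8}|H^{(i)}(0)|\le1\Big)\le C(T^{16}/n)^4.\]

Outside this event, Cauchy's inequalities give a point $z_0$ with $|z_0|=1$ and
$|H(z_0)|\ge1/7!$. Outside a negligible event, $|H|\le n^2$ on $\{|z|\le5\}$.
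Jensen's formula on the discs of center $z_0$ and radii $2$ and $4$ now shows
that $H$ has $O(\log n)$ zeros in $[-1,1]$. We cover $[-T,T]$ by $O(T)$ such
intervals.
\end{proof}

\begin{Lem}\label{lem:double}
Let $r=R/M$. Let $\mathcal B$ be the event that $|Y(t)|\le r$ at a point
$t\in[-T,T]$ which is either an endpoint or a zero of $Y'$. Then
$\PP(\mathcal B)\prec n^{-5/4}$.
\end{Lem}

\begin{proof}
For the endpoints, \eqref{eq:esseen} and Corollary~\ref{cor:int}~3) give the
bound $\Op(r)$. Suppose that \eqref{eq:sup} holds, that $Y'(t_*)=0$ and that
$|Y(t_*)|\le r$. Then $|Y|\le2r$ and $|Y'|\le\sqrt r$ on a subinterval of
$[-T,T]$ of length $\sqrt r/R$. By Markov's inequality and \eqref{eq:esseen},
this has probability at most
\[\frac R{\sqrt r}\int_{-T}^T\PP\big(|Y(t)|\le2r,\ |Y'(t)|\le\sqrt r\big)\,dt
\le CRr\iiint|f_t(u,v)|\prec rn^{1/4}.\qedhere\]
\end{proof}

\begin{Pro}\label{pro:smooth}
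We have $\E N_n(\mathcal W)=\mathcal I+\Op(n^{-5/4})$.
\end{Pro}

\begin{proof}
Let $\nu(y)$ be the number of solutions of $Y(t)=y$ in $[-T,T]$, with
$\nu(y)=0$ if $Y\equiv y$. These solutions correspond to zeros of a polynomial
of degree less than $n$, so $\nu(y)\le n$. By change of variables,
\[N^\sharp:=\int_{-T}^TK_M(Y)|Y'|\,dt=\int K_M(y)\nu(y)\,dy.\]
Outside $\mathcal B$, the zeros of $Y$ are simple and $\nu$ is constant on
$[-r,r]$. Therefore $|N^\sharp-N_n(\mathcal W)|\le n\int_{|y|>R}K$, which is
negligible. On $\mathcal B$, Lemma~\ref{lem:count} gives
\[\E\big[(N^\sharp+N_n(\mathcal W))\mathbf 1_{\mathcal B}\big]
\le2R^2\,\PP(\mathcal B)+O(n^{-2})\prec n^{-5/4}.\]
Finally, by \eqref{eq:chi} and \eqref{eq:sup}, we have up to a negligible term
\[\E N^\sharp-\mathcal I\prec\frac1M\int_{-T}^T\E K_M(Y(t))\,dt
\le\frac1M\iint|f_t(u,0)|\prec n^{-3/2}.\qedhere\]
\end{proof}

\subsection{Estimation of the low frequencies}

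Let $g_1,g_2$ be obtained from $e^{ts},se^{ts}$ by orthonormalization in
$L^2[-\frac12,\frac12]$, and let $\mu_{kl}(t)=\int g_1^kg_2^l\,ds$. Define
\begin{align*}
\gamma(t)&=\tfrac12\big(t^{-2}-\sinh^{-2}t\big)^{1/2},\qquad
r_4=\frac{\gamma}{24\pi}\,(3\mu_{40}-6\mu_{22}-\mu_{04}),\\
r_3&=\frac{\gamma}{72\pi}\,(-15\mu_{30}^2+27\mu_{21}^2+18\mu_{30}\mu_{12}
+9\mu_{12}^2+6\mu_{21}\mu_{03}+3\mu_{03}^2).
\end{align*}
These three functions of $t$ are even and continuous. As $t\to+\infty$, the
substitution $x=t(\frac12-s)$ shows that $\mu_{kl}(t)$ is a constant multiple
of $t^{(k+l)/2-1}$, up to an exponentially small error. Similarly
$\gamma(t)-1/(2t)$ is exponentially small. So $r_3$ and $r_4$ converge
exponentially fast, and we may set
\begin{equation}\label{eq:Ik}
I_k=\int_0^\infty\big(r_k(t)-r_k(\infty)\big)\,dt,\qquad k=3,4.
\end{equation}

\begin{Pro}\label{pro:low}
With $A_+=2I_4\kappa_4+2I_3\kappa_3^2$ and $A_-=2I_4\kappa_4$, we have
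\[\mathcal I_{\rm low}=\frac1\pi\log T+C_0+\frac{A_\sigma+B_\sigma T}{n}
+\Op(n^{-3/2}).\]
\end{Pro}

\begin{proof}
For $k\ge3$, give the weight $k-2$ to
$S_k(\theta)=\frac{\kappa_k}{k!}\sum_j(i\sigma^j\theta_j)^k$. Let $Q(\theta)$
be the sum of the terms of weight at most $5$ in the series of
$\exp(S_3+S_4+\cdots)$. With $\theta$ as in \eqref{eq:f}, set
$\widetilde f_t(u,v)=e^{-|\theta|^2/2}Q(\theta)$.

If $|u|+|v|\le R^3$, then $\theta_j\prec n^{-1/2}$ and
$S_k\prec n^{-(k-2)/2}$. Taylor's formula gives
$f_t-\widetilde f_t\prec n^{-3}$. In the rest of the range of
$\mathcal I_{\rm low}$ no triple is admissible, while $\widetilde f_t$ is
negligible outside $\{|u|+|v|\le R^3\}$ by Lemma~\ref{lem:curve}~3). Hence we
may replace $f_t$ by $\widetilde f_t$, and then integrate over all
$|u|\le M$, at a cost $\Op(Mn^{-3})$.

The function $\widetilde f_t$ is the Fourier transform of a signed density
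$q_t(y,z)$, the product of a normal density and a polynomial. The covariance
matrix, its inverse and the coefficients of the polynomial are all $\Op(1)$.
Thus $\int(1+z^2)\sup_y(|q_t|+|\partial_yq_t|)\,dz\prec1$. Reading
\eqref{eq:I} backwards and using \eqref{eq:chi}, we get
\[\mathcal I_{\rm low}=\int_{-T}^T\rho_n(t)\,dt+\Op(n^{-3/2}),\qquad
\rho_n(t)=\int|z|\,q_t(0,z)\,dz.\]

Let $\widehat g_1,\widehat g_2\in\R^n$ be obtained from $a,a'$ by
orthonormalization. Then
$\langle a',\widehat g_2\rangle=|a|\gamma_n$, where $\gamma_n^2$ is the
variance of $s_j$ under weights proportional to $e^{2ts_j}$. Summing a
geometric series,
\[\gamma_n(t)^2=\tfrac14\big((n\sinh(t/n))^{-2}-\sinh^{-2}t\big),
\qquad\text{so}\qquad\gamma_n=\gamma+\Op(n^{-2}).\]
A linear change of variables gives
$\rho_n=\gamma_n\int|z|\,\widehat q(0,z)\,dz$, where $\widehat q$ has Fourier
transform $e^{-(u^2+v^2)/2}Q(u\widehat g_1+v\widehat g_2)$. A monomial
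$(iu)^k(iv)^l$ of $Q$ contributes $\pi^{-1}\mathrm{He}_k(0)h_l$ to this
integral. Here $\mathrm{He}_k$ is the monic Hermite polynomial for the standard
normal law, $h_0=1$, $h_1=0$, and $h_l=\mathrm{He}_{l-2}(0)$ for $l\ge2$.

The contribution vanishes unless $k$ and $l$ are both even, so the terms of odd
weight disappear. Those of weight $4$ are $\Op(n^{-2})$. It remains to consider
$1+S_4+S_3^2/2$. Comparison with an integral gives
\[\sum_j\sigma^{j(k+l)}\widehat g_{1,j}^{\,k}\widehat g_{2,j}^{\,l}
=n^{1-(k+l)/2}\big(\mu_{kl}(t)+\Op(n^{-1})\big)\]
when $\sigma^{k+l}=1$. When $\sigma=-1$ and $k+l=3$, the sum is alternating and
is $\Op(n^{-3/2})$. Since $\mathrm{He}_k(0)=1,-1,3,-15$ for $k=0,2,4,6$, we
arrive at
\[\rho_n=\frac\gamma\pi+\frac1n\big(\kappa_4r_4
+\mathbf 1_{\{\sigma=1\}}\kappa_3^2r_3\big)+\Op(n^{-2}).\]
Up to negligible terms, $\int_{-T}^T\gamma=\log T+\pi C_0$ for some constant
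$C_0$, and $\int_{-T}^Tr_k=2I_k+2r_k(\infty)T$. This proves the proposition.
\end{proof}

\subsection{Estimation of the high frequencies}

Let $\Phi(u)=f_0(u,0)=\E\exp(iuP_n(\sigma)/\sqrt n)$. For $u\in\mathcal U$ and
$w\in e^\perp$, put
\[F(w)=\prod_j\varphi\big(\sigma^j(u/\sqrt n+w_j)\big),\qquad
\|w\|=\sqrt n\Big(\max_j|w_j|+\sum_j|w_{j+1}-w_j|\Big).\]
Note that $|w|\le\|w\|$, and that $\|b^{(k)}(t)\|\le C_k$ for $|t|\le1$. The
next lemma says that $F$ is nearly normal in the directions orthogonal to $e$,
however large $u$ is.

\begin{Lem}\label{lem:F}
Let $u\in\mathcal U$. On a ball $\{w\in e^\perp:\|w\|\le\varrho\}$ with
$\varrho\prec1$, we have $F(w)=\Phi(u)\big(e^{-|w|^2/2}+D(w)\big)$, where
\[D(w)\prec n^{-1/2},\qquad D(w)-D(w')\prec n^{-1/2}\|w-w'\|.\]
\end{Lem}

\begin{proof}
Let $x=u/\sqrt n$, so that $\psi(x)\prec n^{-1/2}$. We have
$\E|e^{ix\xi}-\varphi(x)|^2=\psi(x)^2$. Since $\E\xi=0$ and $\E\xi^2=1$, the
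Cauchy--Schwarz inequality gives
\[|\varphi'(x)|\le\psi(x),\qquad|\varphi''(x)+\varphi(x)|\le C\psi(x).\]
On $[x-\frac14,x+\frac14]$ we have $|\varphi|\ge\frac12$, and a continuous
logarithm $L$ of $\varphi$ satisfies $|L'''|\le C$. Moreover
$L'(x)\prec n^{-1/2}$ and $L''(x)+1\prec n^{-1/2}$.

Let $L_j=\operatorname{Re}L+i\sigma^j\operatorname{Im}L$. Then
$F(w)=\Phi(u)\exp(-|w|^2/2+E(w))$, with
\[E(w)=\sum_j\big(L_j(x+w_j)-L_j(x)+w_j^2/2\big).\]
The derivative of $E$ in a direction $z\in e^\perp$ is
\[\sum_jz_jL_j'(x)+O\Big(\sum_j|z_j|\big(\psi(x)|w_j|+w_j^2\big)\Big).\]
The second term is $\Op(n^{-1/2}\|z\|)$. So is the first, because
$\sum_jz_j=0$ and, by Abel summation,
$|\sum_j(-1)^jz_j|\le n^{-1/2}\|z\|$. As $E(0)=0$, the lemma follows with
$D=e^{-|w|^2/2}(e^{E}-1)$.
\end{proof}

\begin{Lem}\label{lem:J}
For $u\in\mathcal U$,
\[J(u)=2\pi^2c_*\frac{\Phi(u)}{|u|^{3/2}}
+\Op\Big(\frac1{\sqrt n\,|u|^{3/2}}+\frac1{M|u|}\Big).\]
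\end{Lem}

\begin{proof}
Set $v=u\lambda$ and translate the variable $t$ by $\lambda$. We have
$f_{t-\lambda}(u,u\lambda)=F(u\omega(t,\lambda))$, where
\begin{equation}\label{eq:omega}
\omega(t,\lambda)=b(t-\lambda)+\lambda b'(t-\lambda)
=b(t)-\int_0^\lambda\mu\,b''(t-\mu)\,d\mu.
\end{equation}
Thus $\omega$ has no term of first order in $\lambda$. This is the cancellation
mentioned in the introduction.

Let $\tau=C_1R/|u|$ and $\ell=2\sqrt\tau$. By \eqref{eq:adm}, the triple
$(t-\lambda,u,u\lambda)$ can be admissible only if $|t|\le\tau$ and
$|\lambda|\le\ell$. Define
\[I(\lambda)=\mathbf 1_{\{|\lambda|\le\ell\}}
\int_{-\tau}^\tau F(u\omega(t,\lambda))\,dt.\]
Then, up to a negligible term,
\begin{equation}\label{eq:JI}
J(u)=\frac1{|u|}\int_{1/(M|u|)\le|\lambda|\le M/|u|}
\frac{I(0)-I(\lambda)}{\lambda^2}\,d\lambda.
\end{equation}

Assume that $|t|\le\tau$ and $|\lambda|\le\ell$, so that $t\prec|u|^{-1}$ and
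$\lambda^2\prec|u|^{-1}$. By \eqref{eq:omega}, we have
$\|u\omega(t,\lambda)\|\prec1$ and
$\|u\omega(t,\lambda)-u\omega(t,0)\|\le C|u|\lambda^2$. Lemma~\ref{lem:F} gives
\begin{equation}\label{eq:IG}
I(0)-I(\lambda)=\Phi(u)\big(G(0)-G(\lambda)\big)+\Op(n^{-1/2}\lambda^2),
\end{equation}
where $G(\lambda)=\int_{-\tau}^\tau\exp(-u^2|\omega(t,\lambda)|^2/2)\,dt$. It
also gives $I(0)=\Phi(u)G(0)+\Op(n^{-1/2}|u|^{-1})$.

We now compute $G$. By \eqref{eq:omega} and Taylor's formula,
\[\omega(t,\lambda)=b(t)-\frac{\lambda^2}2\alpha_2+\frac{\lambda^3}3\alpha_3
+\Op\Big(\frac{\lambda^2}{|u|}\Big),\qquad b(t)=t\alpha_1+O(t^2).\]
Let $\beta=u^2|\alpha_2|^2/8$. Since $\alpha_2$ is orthogonal to $\alpha_1$ and
$\alpha_3$,
\[\tfrac12u^2|\omega(t,\lambda)|^2=\tfrac12u^2|b(t)|^2+\beta\lambda^4
+\tfrac13\langle\alpha_1,\alpha_3\rangle u^2t\lambda^3+\Op(\lambda^2).\]
The third term on the right is odd in $t$, and its square is
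$\Op(u^2\lambda^6)=\Op(\lambda^2)$. We expand the exponential to first order in
this term and integrate in $t$. As $|b(t)|$ is even, we find
\begin{equation}\label{eq:G}
G(\lambda)=G(0)e^{-\beta\lambda^4}+\Op(\lambda^2/|u|).
\end{equation}
Moreover $|b(t)|^2=|\alpha_1|^2t^2+O(t^4)$ and $|u|\tau\ge R$, whence
\[G(0)=\frac{\sqrt{24\pi}}{|u|}\big(1+\Op(n^{-1})\big).\]

For $|\lambda|>\ell$ we have $I(\lambda)=0$ and $\beta\lambda^4\ge cR^2$.
Together with \eqref{eq:IG}, \eqref{eq:G} and $|u|>\theta_0\sqrt n$, this shows
that, for all real $\lambda$,
\[I(0)-I(\lambda)=\Phi(u)G(0)\big(1-e^{-\beta\lambda^4}\big)
+\Op\big(n^{-1/2}\min(\lambda^2,|u|^{-1})\big).\]
In \eqref{eq:JI}, the last term contributes $\Op(n^{-1/2}|u|^{-3/2})$. For the
main term, we extend the integral to $\R$, which changes $J(u)$ by
$O(1/(M|u|))$, and use
\[\int_\R\frac{1-e^{-\beta\lambda^4}}{\lambda^2}\,d\lambda
=2\Gamma(3/4)\beta^{1/4},\qquad
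\beta=\frac{u^2}{1440}\big(1+O(n^{-2})\big).\]
It remains to note that
$2\Gamma(3/4)\sqrt{24\pi}\cdot1440^{-1/4}=2\pi^2c_*$.
\end{proof}

\begin{Pro}\label{pro:high}
We have $\mathcal I_{\rm high}=c_*\Lambda_n^\sigma+\Op(n^{-5/4})$.
\end{Pro}

\begin{proof}
If $\theta_0\sqrt n<|u|\le M$ and $u\notin\mathcal U$, both $J(u)$ and $\Phi(u)$
are negligible. So Lemma~\ref{lem:J} and Corollary~\ref{cor:int}~2) give
\[\mathcal I_{\rm high}=c_*\int_{|u|>\theta_0\sqrt n}\widehat K(u/M)
\frac{\Phi(u)}{|u|^{3/2}}\,du+\Op(n^{-5/4}).\]
By Corollary~\ref{cor:int}~1), the integral of $|\Phi|$ over an interval of
length $\theta_0\sqrt n$ is bounded. Replacing $\widehat K(u/M)$ by $1$
therefore costs at most
\[C\sum_{k\ge1}\min\Big(1,\frac{k\sqrt n}M\Big)(k\sqrt n)^{-3/2}
\le\frac C{\sqrt{nM}}\prec n^{-5/4}.\]
The substitution $u=\theta\sqrt n$ turns the resulting integral into
$\Lambda_n^\sigma$.
\end{proof}

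This completes the proof of Proposition~\ref{pro:window}.

\begin{proof}[Proof of Corollaries \ref{cor:lattice} and \ref{cor:signs}]
By Corollary~\ref{cor:int}~1), for any $\Theta\ge\theta_0$ the range
$|\theta|>\Theta$ contributes at most $C\Theta^{-1/2}n^{-3/4}$ to
\eqref{eq:Lambda}. Hence $\Lambda_n=O(n^{-3/4})$. If $\xi$ is not a lattice
variable, then $|\varphi|$ stays away from $1$ on $[\theta_0,\Theta]$ for every
$\Theta$, and so $\Lambda_n=o(n^{-3/4})$.

In the lattice case we may assume that $\theta_0\le\pi/h$. The variable
$P_n(\sigma)$ lies in $a_\sigma+h\mathbb Z$, with $a_+=na_0$ and
$a_-=\eta_na_0$. Thus
\[\E e^{i(2\pi k/h+x)P_n(\sigma)}=e^{2\pi ika_\sigma/h}\,\E e^{ixP_n(\sigma)}.\]
For $|x|\le\pi/h$ we have $|\varphi(x)|\le e^{-cx^2}$, and the last expectation
differs from $e^{-nx^2/2}$ by at most $Cn|x|^3e^{-cnx^2}$. It follows that, for
$k\ne0$, the interval of length $2\pi/h$ centered at $2\pi k/h$ contributes
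\[|2\pi k/h|^{-3/2}\big(e^{2\pi ika_\sigma/h}\sqrt{2\pi/n}+O(n^{-1})\big)\]
to the integral in \eqref{eq:Lambda}, uniformly in $k$. The range
$\theta_0<|\theta|\le\pi/h$ is negligible. Summing over $k$ gives
\eqref{eq:lattice}. There is a sequence of even integers $n$ along which
$na_0/h\to0$ modulo $1$. Along it the bracket in \eqref{eq:lattice} tends to
$2\zeta(3/2)$, so the remainder is not $o(n^{-3/4})$.

For random signs, $a_0=1$, $h=2$, $\kappa_3=0$ and $\kappa_4=-2$. The bracket
equals $2Z(n/2)$, and $Z(1/2)=-(1-2^{-1/2})\zeta(3/2)$.
\end{proof}

We end with two examples. If $\xi$ satisfies Cram\'er's condition
$\limsup_{|\theta|\to\infty}|\varphi(\theta)|<1$, then $\Lambda_n$ is
exponentially small, and only the term $A_\xi/n$ remains.

On the other hand, the bound $o(n^{-3/4})$ cannot be improved for non-lattice
laws in general. For $x\in[2,3]$, let $\xi$ be uniform on $\{\pm1,\pm x\}$,
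rescaled to have variance one. Let $\epsilon_n\to0$ with
$\epsilon_n\ge n^{-1/8}$. We can use the same $\theta_0$ for all $x$, and then
$\Lambda_n$ is continuous in $x$. For each $p$, the set of $x$ such that
$n^{3/4}\Lambda_n>\epsilon_n$ for some $n\ge p$ is therefore open, and by
\eqref{eq:lattice} it contains all rationals of $[2,3]$. By Baire's theorem,
some irrational $x$ belongs to all these sets. The corresponding law is not a
lattice law, and its remainder exceeds $\frac12c_*\epsilon_nn^{-3/4}$
infinitely often.

\appendix

\section{Proof of Lemma \ref{lem:curve}}\label{app:curve}

1) At least $cn/T$ of the points $s_j$ satisfy $ts_j\ge|t|/2-1$. Hence
$m(t)\ge ce^{|t|/2}/T$ and $a_j\le CTn^{-1/2}$. Since $\sum_ja_j=\sqrt n$, we
get $|a|^2\le CT$. The derivatives of $\log m$ are cumulants of a law on
$[-\frac12,\frac12]$, so they are bounded. The other assertions now follow from
$a_j'=(s_j-m'/m)a_j$ and $a_{j+1}=e^{t/n}a_j$.

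2) The function $m$ is even, so $b(-t)$ is $b(t)$ with its coordinates
reversed. Thus $|b|$ is even, and $\alpha_k$ is symmetric or antisymmetric
under reversal according to the parity of $k$. This gives the orthogonality
relations. The coordinates of $\alpha_1$ and $\alpha_2$ are $n^{-1/2}s_j$ and
$n^{-1/2}(s_j^2-m''(0))$, and their norms are computed by the midpoint rule.

3) For small $t$,
\begin{align*}
ub+vb'&=(ut+v)\,b'+u\,(b-tb')\\
&=(ut+v)\big(\alpha_1+O(|t|)\big)-\tfrac12ut^2\big(\alpha_2+O(|t|)\big).
\end{align*}
By 2), this proves the first bound if $t_0$ is small enough.

For the second bound we may assume that $t_0<t\le T$. Let
$x_j=t(\frac12-s_j)$. The coordinates of $ua+va'$ are
\[n^{-1/2}\,\frac{e^{t/2}}{m(t)}\,(A+Bx_j)e^{-x_j},\qquad
A=u+v\Big(\frac12-\frac{m'}m\Big),\quad B=-\frac vt.\]
Here $e^{t/2}/m(t)\ge1$ and $|u|+|v|\le CT(|A|+|B|)$. The functions $1$,
$e^{-x}$, $xe^{-x}$ are linearly independent on $[0,t_0]$, and the $x_j$ form a
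grid whose mesh $t/n$ tends to $0$. Hence, for every real $y$,
\[\frac tn\sum_{x_j\le t_0}\big((A+Bx_j)e^{-x_j}-y\big)^2\ge c\,(A^2+B^2).\]
So the distance from $ua+va'$ to $\R e$, which is $|ub+vb'|$, is at least
$cT^{-3/2}(|u|+|v|)$. The last assertion follows from
$|ua+va'|^2=u^2+|ub+vb'|^2$.\qed

\section{Proof of Proposition \ref{pro:bulk}}\label{app:bulk}

We begin with a small ball estimate of the kind used in \cite{NNV,DNV}.

\begin{Lem}\label{lem:lac}
There is $c_0>0$ such that, for $y>0$, any integer $H\ge1$ and any real numbers
$d_i$ with $1\le|d_i|\le2$,
\[\sup_{z\in\R}\PP\Big(\Big|\sum_{i=0}^Hd_i\xi_ie^{-iy}-z\Big|
\le c_0e^{-Hy}\Big)\le\exp\big(-c_0H\min(y,1)\big).\]
\end{Lem}

\begin{proof}
Choose $0<\delta_1<\delta_2$ such that
$p=\PP(\delta_1\le|\xi-\xi'|\le\delta_2)>0$. Generate each $\xi_i$ by choosing
with a fair coin between two independent copies of $\xi$. Let
$q=\lceil y^{-1}\log(8\delta_2/\delta_1)\rceil$. Call $i\in[0,H]$ \emph{good}
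if it is a multiple of $q$ and the distance between its two copies lies in
$[\delta_1,\delta_2]$. Condition on all the copies, and on the coins of the
indices which are not good.

From one good index to the next, the weight $|d_i|e^{-iy}$ is multiplied by at
most $\delta_1/(4\delta_2)$. So two different outcomes of the remaining coins
give sums at distance at least $\frac23\delta_1e^{-Hy}$. If
$c_0\le\delta_1/4$, the conditional probability is at most $2^{-g}$, where $g$
is the number of good indices. Finally
$\E2^{-g}\le(1-p/2)^{H/q}$ and $q\le C/\min(y,1)$.
\end{proof}

We treat the positive zeros. The negative ones are handled in the same way,
since the lemma allows arbitrary signs. Let $x_1=e^{-\delta}$,
$L=\lfloor n/2\rfloor$ and $k=\lfloor\log^2n\rfloor$, and choose $d>0$ with
$\PP(|\xi|\ge d)>0$. Outside a negligible event,
\begin{equation}\label{eq:good}
\max_{j<2n}|\xi_j|\le n,\qquad\max_{1\le j\le k}|\xi_j|\ge d.
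\end{equation}
Under \eqref{eq:good}, any block $U(x)=\sum_{i\le j<i'}\xi_jx^j$ with
$i'\le2n$ satisfies $|U(x)|\le n^4x^i$ and $|xU'(x)|\le n^4x^i$ on $(0,1]$.

\medskip\noindent\emph{Reduction to nearly double zeros.}
Assume \eqref{eq:good}. The polynomials $P_n+s(P_m-P_n)$, $0\le s\le1$, have
the same lowest order term, so they have no zero in a common interval
$(0,x_0)$. If none of them vanishes at $x_1$ or has a multiple zero in
$(0,x_1)$, their number of zeros in $(0,x_1)$ does not depend on $s$.
Otherwise, either $|P_n(x_1)|\le n^4x_1^n$, or some $x\in(0,x_1]$ satisfies
\begin{equation}\label{eq:near}
|P_n(x)|\le n^4x^n,\qquad|xP_n'(x)|\le n^4x^n.
\end{equation}
The first event is negligible by Lemma~\ref{lem:lac} with $H=L$ and
$y=\delta$. A point satisfying \eqref{eq:near} belongs to
\[S=\{x\in(0,x_1]:|xP_L'(x)|\le2n^4x^L\}.\]
This set depends only on $\xi_0,\dots,\xi_{L-1}$. Its boundary points in
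$(0,x_1)$ are zeros of two polynomials of degree $L$. After cutting it at
$x_*=\exp(-n^{\eps/2})$, we can therefore write it as a union of at most $2n$
intervals $I$, possibly reduced to points. Let $x_I=e^{-y_I}$ be the right
endpoint of $I$, and $|I|$ its length.

\medskip\noindent\emph{The intervals are short.}
We claim that, outside a negligible event, all these intervals satisfy
\begin{equation}\label{eq:short}
|I|\le\exp\big(-n^{\eps/3}\max(1,y_I)\big).
\end{equation}
Fix $x\in(0,x_1]$ and let $H=\lfloor L/3\rfloor$. The terms of $xP_L'(x)$ with
indices between $H$ and $2H$ add up to
$Hx^H\sum_{i=0}^H(1+i/H)\xi_{H+i}x^i$, and $2n^4x^L\le c_0x^{2H}$. By
Lemma~\ref{lem:lac}, $\PP(x\in S)\le\exp(-cn^\eps)$. By Fubini's theorem and
Markov's inequality, the Lebesgue measure of $S$ is at most
$\exp(-n^{5\eps/6})$ outside a negligible event. This proves \eqref{eq:short}
for $I\subset[x_*,x_1]$.

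Now let $I\subset(0,x_*]$, and assume \eqref{eq:good}. Choose $1\le j\le k$
with $|\xi_j|\ge d$. On $(0,x_*]$,
\[|P_L^{(j)}(x)/j!-\xi_j|\le n\sum_{l\ge1}(nx)^l\le d/2,\]
so $|P_L^{(j)}|\ge d/2$ there. On $I$ we have
$|P_L'|\le\eta:=2n^4x_I^{L-1}$, which excludes $j=1$. Taking the finite
difference of $P_L'$ of order $j-1$ and step $|I|/(j-1)$, we obtain
$\frac d2(|I|/(j-1))^{j-1}\le2^{j-1}\eta$. Since $2\eta/d\le x_I^{L/2}$, this
yields $|I|\le2k\,x_I^{L/(2k)}$, and \eqref{eq:short} follows.

\medskip\noindent\emph{Conclusion.}
Let $H_I=\lceil n^{\eps/4}/\min(y_I,1)\rceil$. Then $H_I\le n/5$ and
$H_Iy_I\le2n^{\eps/4}\max(1,y_I)$. Suppose that \eqref{eq:good} and
\eqref{eq:short} hold, and that a point of $I$ satisfies \eqref{eq:near}. Since
$|P_n'|\le3n^4x_I^{L-1}$ on $I$,
\[|P_n(x_I)|\le n^4x_I^n+3n^4x_I^{L-1}|I|\le c_0x_I^{L+H_I}.\]
Given $\xi_0,\dots,\xi_{L-1}$, the numbers $x_I$ and $H_I$ are fixed. By
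Lemma~\ref{lem:lac} applied to $\xi_L,\dots,\xi_{L+H_I}$, the event
$|P_n(x_I)|\le c_0x_I^{L+H_I}$ has conditional probability at most
$\exp(-c_0n^{\eps/4})$. A union bound over the intervals $I$ completes the
proof.\qed

\end{document}
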